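\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\A{\mathcal{A}}
\def\B{\mathfrak{B}}
\def\C{\mathbb{C}}
\def\G{\mathfrak{G}}
\def\H{\mathcal{H}}
\def\R{\mathbb{R}}
\def\U{\mathcal{U}}
\def\Z{\mathbb{Z}}
\def\bS{\mathbb{S}}
\def\bT{\mathbb{T}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Inn}{Inn}

\title[Localizing gauge theories by Gelfand duality]{Localizing noncommutative gauge theories by Gelfand duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Suijlekom showed that the $C^*$-algebra of a real spectral triple is the section algebra of an upper semi-continuous $C^*$-bundle, and that under a covering hypothesis its gauge group is the group of sections of a group bundle. We give a short, self-contained proof. It uses no irreducible representations, no primitive ideals and no general theory of $C^*$-bundles. The analysis comes down to a cut-off function, a character of a commutative algebra and a partition of unity.

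We also show by examples that neither the covering hypothesis nor the local path-connectedness of the base, which is implicit in the original proof, can be omitted.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In Connes' approach to gauge theory \cite{C96}, the gauge group of a real spectral triple is built from the unitary elements of an algebra, without reference to a base space. Van Suijlekom \cite{Sui} recovered such a space. The real structure singles out a central subalgebra $A_J\cong C(X)$ of the $C^*$-algebra $A$ of the triple. Then $A$ is the section algebra of a $C^*$-bundle $\B\to X$, on which the gauge group $\U(A)/\U(A_J)$ acts vertically. His main theorem \cite[Theorem 32]{Sui} identifies the gauge group with the group of continuous sections of the bundle with fibers $\U(\B_x)/U(1)$, provided that $X$ is simply connected and that this bundle is covered by a bundle of unitaries. It extends a result of Boeijink and van den Dungen on Lie group bundles \cite{BD}.

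Most of the work in that proof is done by quoted results. One is Hofmann's theorem on the existence of enough sections \cite{Hof}. The principal one is the representation of $C(X)$-algebras by sections \cite{KW,Nil}, which goes back to Fell \cite{Fel} and to Dauns and Hofmann \cite{DH}. Its standard proof \cite[Appendix C]{Wil} controls the fiber norms through the primitive ideal space, constructs the bundle by Fell's method, shows that the sections of a bundle form a $C^*$-algebra, and then proves that $A$ is dense in that algebra.

In this paper we reach the main theorem directly, in three short steps. A formula for the fiber norms gives their semi-continuity and, by commutative Gelfand theory, shows that their maximum is the norm of $A$ (Proposition \ref{prop:norm}). With $\B$ topologized as a quotient of $X\times A$, these two facts identify its continuous sections (Theorem \ref{thm:sections}). A covering argument then gives the gauge group (Theorem \ref{thm:main}). Besides avoiding representation theory, this route never uses the continuity of the bundle operations or the completeness of the space of sections. The bundle axioms, the vertical action and the localization of gauge fields are by-products, which descend from $X\times A$ (Propositions \ref{prop:bundle} and \ref{prop:action}, Theorem \ref{thm:fields}).

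Several ingredients are borrowed. The statements in Proposition \ref{prop:norm} are known, and the use of the norm formula for semi-continuity comes from Varela, Rieffel and Blanchard \cite{Var,Rie,Bla95,Bla96}. Bundles were treated as open quotients of trivial bundles by Resende and Santos \cite{RS}, and Proposition \ref{prop:bundle} follows their argument. Gluing by a partition of unity is classical ({\it cf.}\ \cite[Lemma 2.1]{Dad}). The covering argument is that of \cite{BD,Sui}, with the lifting proved rather than quoted; we claim no improvement there. The simplification is in the analytic part, where a character replaces the irreducible representations and the general bundle theory is bypassed.

One point of terminology matters. The proof in \cite{Sui} applies a lifting criterion that is stated there for locally path-connected spaces \cite[Proposition 31]{Sui}, so this property is tacitly included in ``simply connected''. We state it explicitly, and show in Section \ref{subsect:matrix} that the theorem is false without it. In Section \ref{subsect:toric} a toric noncommutative manifold shows that the covering hypothesis is needed as well.

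\section{Spectral triples and the gauge group}

We fix the setting, following \cite{C96,Sui}.

\begin{defn}
A {\em real spectral triple} $(\A,\H,D;J)$ consists of a unital $*$-algebra $\A$ of bounded operators on a Hilbert space $\H$, a self-adjoint operator $D$ with compact resolvent and bounded commutators $[D,a]$ for $a\in\A$, and an anti-unitary $J$ with $J^2=\pm1$ and $JD=\pm DJ$. It is required that $b^0:=Jb^*J^{-1}$ commute with $a$ and with $[D,a]$ for all $a,b\in\A$.
\end{defn}

The elements of $\A_J:=\{a\in\A: a^0=a\}$ therefore commute with $\A$ and with $[D,\A]$. The map $a\mapsto a^0$ is linear, unital and $*$-preserving, and it reverses products. Hence $\A_J$ is a unital $*$-subalgebra of the center of $\A$. Let $A$ and $A_J$ be the norm closures of $\A$ and $\A_J$, and write $A_J=C(X)$ with $X$ compact Hausdorff. The (continuous) {\bf gauge group} is
$$
\G(A,\H;J):=\U(A)/\U(A_J),
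$$
where $\U$ denotes the unitary group. It acts on $A$ by $a\mapsto uau^*$.

\section{Localization}
\label{sect:loc}

From now on $A$ may be any unital $C^*$-algebra that contains $C(X)$ as a unital central $C^*$-subalgebra. We take the following textbook facts for granted:
\begin{itemize}
\item Gelfand duality, and the fact that the quotient of a $C^*$-algebra by a closed two-sided ideal is a $C^*$-algebra;
\item every open cover of a compact Hausdorff space has a finite subordinate partition of unity;
\item along a covering map, paths lift uniquely from any starting point, and null-homotopic loops lift to loops \cite[Proposition 1.30]{Hat}.
\end{itemize}
Covering maps are understood to be surjective.

For $x\in X$ let $I_x$ be the closure of the set
$$
\{hb:\ h\in C(X),\ h(x)=0,\ b\in A\}.
$$
This set is a two-sided ideal, since $(|h_1|+|h_2|)^{1/2}$ can be factored out of a sum $h_1b_1+h_2b_2$. Put
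$$
\B_x:=A/I_x,\qquad \B:=\coprod_{x\in X}\B_x,
$$
with projection $\pi:\B\to X$. We denote the class of $a$ in $\B_x$ by $a(x)$, so that $(fa)(x)=f(x)a(x)$ for $f\in C(X)$.

\begin{prop}
\label{prop:norm}
For all $a\in A$ and $x\in X$,
\begin{equation}
\label{eq:norm}
\|a(x)\|=\inf\{\|fa\|:\ f\in C(X),\ f(x)=1\}.
\end{equation}
Consequently:
\begin{enumerate}
\item the unit of each $\B_x$ has norm one;
\item $(x,a)\mapsto\|a(x)\|$ is upper semi-continuous on $X\times A$;
\item $\|a\|=\max_{x\in X}\|a(x)\|$.
\end{enumerate}
\end{prop}

\begin{proof}
If $f(x)=1$, then $\|a(x)\|=\|(fa)(x)\|\le\|fa\|$. Conversely, let $h(x)=0$, $b\in A$ and $\epsilon>0$. The function $f=\max(0,1-|h|/\epsilon)$ satisfies $f(x)=\|f\|=1$ and $\|fh\|\le\epsilon$, so
$$
\|fa\|\le\|a+hb\|+\epsilon\|b\|.
$$
Letting $\epsilon\to0$ and then taking the infimum over $h$ and $b$ gives \eqref{eq:norm}.

Claim (1) is the case $a=1$. For (2), rewrite \eqref{eq:norm} as
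$$
\|a(x)\|=\inf_{f\in C(X)}\|(1+f-f(x))a\|,
$$
an infimum of continuous functions of $(x,a)$.

For (3), the $C^*$-algebra generated by $C(X)$ and $a^*a$ is commutative, so it has a character $\chi$ with $\chi(a^*a)=\|a\|^2$. On $C(X)$ this character is evaluation at some point $x$. Whenever $f(x)=1$,
$$
\|fa\|^2=\big\||f|^2a^*a\big\|\ge\chi(|f|^2a^*a)=\|a\|^2 .
$$
Thus $\|a(x)\|\ge\|a\|$ by \eqref{eq:norm}. The opposite inequality holds at every point.
\end{proof}

\begin{defn}
We give $\B$ the quotient topology of the surjection
$$
q:X\times A\to\B,\qquad q(x,a)=a(x),
$$
and write $\Gamma(X,\B)$ for the set of continuous sections of $\pi$.
\end{defn}

Every section $x\mapsto a(x)$ is then continuous. Moreover, for $\cO\subset X$ open and $\epsilon>0$, the {\em tube}
$$
W(a,\cO,\epsilon):=\{v\in\B:\ \pi(v)\in\cO,\ \|v-a(\pi(v))\|<\epsilon\}
$$
is open, because its preimage $\{(x,b): x\in\cO,\ \|(b-a)(x)\|<\epsilon\}$ is open by Proposition \ref{prop:norm}(2). This is all we need in order to find the sections.

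\begin{thm}
\label{thm:sections}
Every continuous section of $\B$ is of the form $x\mapsto a(x)$ for a unique $a\in A$. Hence $\Gamma(X,\B)$, with pointwise operations and the supremum norm, is a $C^*$-algebra that is $C(X)$-linearly isomorphic to $A$.
\end{thm}

\begin{proof}
Let $s\in\Gamma(X,\B)$ and $n\ge1$. The open sets
$$
\cO_b:=s^{-1}\big(W(b,X,1/n)\big);\qquad (b\in A),
$$
cover $X$, since each $s(x)$ has a representative in $A$. Choose a finite partition of unity $(f_j)$ with $f_j$ supported in some $\cO_{b_j}$, and put $a_n=\sum_jf_jb_j$. Then
$$
\|a_n(x)-s(x)\|\le\sum_jf_j(x)\,\|b_j(x)-s(x)\|\le 1/n;\qquad(x\in X).
$$
By Proposition \ref{prop:norm}(3) we have $\|a_n-a_m\|\le1/n+1/m$. So $(a_n)$ has a limit $a\in A$, and $a(x)=s(x)$ for all $x$. Uniqueness of $a$ and equality of the norms are Proposition \ref{prop:norm}(3) again.
\end{proof}

The next two propositions complete the proofs of \cite[Theorem 27 and Proposition 29]{Sui}. They are not used in the proof of Theorem \ref{thm:main}.

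\begin{prop}
\label{prop:bundle}
The tubes form a base for the topology of $\B$, which is therefore the topology used in \cite{Sui}. Moreover, $\B$ is an upper semi-continuous $C^*$-bundle: $\pi$ is continuous and open, the norm is upper semi-continuous, and the algebraic operations are continuous.
\end{prop}

\begin{proof}
By the definition of the quotient norm, $q$ maps the product of $\cO$ with the open $\epsilon$-ball around $a$ onto $W(a,\cO,\epsilon)$. Hence $q$ is open and the tubes form a base. The map $\pi$ is continuous because $\pi\circ q$ is, and open because it maps $W(a,\cO,\epsilon)$ onto $\cO$. The set $\{v:\|v\|<r\}$ is the tube $W(0,X,r)$.

The map $(x,a,b)\mapsto(a(x),b(x))$ from $X\times A\times A$ onto $\B\times_X\B$ is also open, since it takes the product of $\cO$ with two balls onto the fiber product of two tubes. So this map, $q$ and $\mathrm{id}_\C\times q$ are all quotient maps. Sum, product, involution and scalar multiplication descend along them from the continuous operations of $A$.
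\end{proof}

\begin{prop}
\label{prop:action}
Every $*$-automorphism $\alpha$ of $A$ that fixes $C(X)$ pointwise induces a bundle automorphism $a(x)\mapsto\alpha(a)(x)$ of $\B$ over the identity of $X$. In particular, $\G(A,\H;J)$ acts vertically on $\B$, and the resulting action on $\Gamma(X,\B)\cong A$ is the given one.
\end{prop}

\begin{proof}
Since $\alpha(I_x)=I_x$ for all $x$, the homeomorphism $\mathrm{id}_X\times\alpha$ and its inverse descend along $q$. Apply this to $\alpha(a)=uau^*$.
\end{proof}

\subsection{Localization of the gauge group}

Let $\U\B\subset\B$ be the subspace formed by the unitaries of all the fibers, and $\U\C\subset\U\B$ the subspace of scalar unitaries. Let
$$
p:\U\B\to\G\B:=\coprod_{x\in X}\U(\B_x)/U(1)
$$
be the natural map, and give $\G\B$ the quotient topology. We can now prove the main theorem of \cite{Sui}.

\begin{thm}
\label{thm:main}
Let $X$ be simply connected and locally path-connected. Suppose that $p$ restricts to a covering map $E\to\G\B$ on some subspace $E\subset\U\B$. Then the sequence of groups
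$$
1\to\Gamma(X,\U\C)\to\Gamma(X,\U\B)\to\Gamma(X,\G\B)\to1
$$
is exact, and its first two groups are $\U(A_J)$ and $\U(A)$. Hence
$$
\G(A,\H;J)\cong\Gamma(X,\G\B).
$$
\end{thm}

\begin{proof}
Theorem \ref{thm:sections} gives $\Gamma(X,\U\B)=\U(A)$. The map $u\mapsto p\circ u$ respects pointwise products, and its kernel is $\Gamma(X,\U\C)$, which contains $\U(A_J)$. Conversely, suppose that $u(x)=\lambda(x)1$ for all $x$. For every $z\in\C$ and $\epsilon>0$ the set
$$
\{x:|\lambda(x)-z|<\epsilon\}=\{x:\|(u-z1)(x)\|<\epsilon\}
$$
is open by Proposition \ref{prop:norm}. So $\lambda$ is continuous and $u=\lambda\in\U(A_J)$.

It remains to lift a section $g\in\Gamma(X,\G\B)$. The space $F=E\cap p^{-1}(g(X))$ covers $g(X)$, and $g(X)$ projects homeomorphically onto $X$. Thus $\pi:F\to X$ is a covering map. Let $S$ be a path component of $F$. It is open, as $F$ is locally path-connected, so $\pi|_S$ is an open map. It is surjective because paths lift. It is injective because a path in $S$ between two points of one fiber projects to a null-homotopic loop, and so is itself a loop. Therefore $(\pi|_S)^{-1}$ is a continuous section of $\U\B$ that lifts $g$.
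\end{proof}

\begin{corl}
Under the hypotheses of Theorem \ref{thm:main}, the gauge action on $A$ is given by the conjugation action of each $\G\B_x$ on $\B_x$. If moreover $A_J$ is the center of $A$, then $\Inn(A)\cong\Gamma(X,\G\B)$.
\end{corl}

\begin{proof}
We have $(uau^*)(x)=u(x)a(x)u(x)^*$, and the group $\Inn(A)$ of inner automorphisms is $\U(A)$ modulo the central unitaries.
\end{proof}

\begin{rem}
Both $\U\B$ and $\G\B$ are group bundles in the sense of \cite{Sui}: the fibers are topological groups and the projections are continuous and open. Indeed, tubes meet fibers in balls and the orbit map $p$ is open, so the fibers carry their usual group topologies. For openness of the projections it suffices to pass a continuous local section through each unitary $a(x)$. Put $b=a\,\varphi(a^*a)$ with $\varphi(t)=\max(t,1/2)^{-1/2}$. Then $b(x)=a(x)$, and $b(y)=a(y)|a(y)|^{-1}$ is unitary on the open set where $(a^*a-1)(y)$ and $(aa^*-1)(y)$ both have norm less than $1/2$.
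\end{rem}

\subsection{Localization of gauge fields}

We return to a real spectral triple. Its gauge fields are the self-adjoint elements of
$$
\Omega^1_D(\A):=\mathrm{span}\{a[D,b]:a,b\in\A\}.
$$
They lie in the $C^*$-algebra $C_D(\A)$ generated by $\A$ and $[D,\A]$. This algebra also contains $C(X)$ in its center, so the construction above turns it into an upper semi-continuous $C^*$-bundle $\B_\Omega\to X$. Let $\B_{\Omega^1}\subset\B_\Omega$ have as its fiber at $x$ the closure of $\{\omega(x):\omega\in\Omega^1_D(\A)\}$. We recover \cite[Theorems 35 and 36]{Sui}.

\begin{thm}
\label{thm:fields}
We have $C_D(\A)\cong\Gamma(X,\B_\Omega)$. The gauge group acts on $\B_\Omega$ by $\omega(x)\mapsto u(x)\omega(x)u(x)^*$ and preserves $\B_{\Omega^1}$. A $\Z_2$-grading of $C_D(\A)$ for which $\A$ is even passes to the fibers, and the isomorphism respects it.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:sections} to $C_D(\A)$. Then apply Proposition \ref{prop:action} to conjugation by $u\in\U(A)$ and to the grading automorphism. The subbundle is preserved because the closure of $\Omega^1_D(\A)$ is an $A$-bimodule.
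\end{proof}

\section{Examples}

The two examples below concern the hypotheses of Theorem \ref{thm:main} and play no role in its proof.

\subsection{Matrix-valued functions}
\label{subsect:matrix}

Let $X$ be a compact metrizable space with a dense sequence $(x_n)$. Let $\A=C(X,M_2(\C))$ act on $\H=\ell^2(\mathbb N,M_2(\C))$, and define $D$ and $J$, by
$$
(a\xi)_n=a(x_n)\xi_n,\qquad(D\xi)_n=n\xi_n,\qquad(J\xi)_n=\xi_n^*.
$$
Here $[D,a]=0$ and $b^0$ is right multiplication by $b$. So this is a real spectral triple with $A_J=C(X)$. Its bundles are $\U\B=X\times U(2)$ and $\G\B=X\times PU(2)$, and the latter is doubly covered by the group subbundle $X\times SU(2)$. The next result therefore shows that the sequence in Theorem \ref{thm:main} can fail to be exact if $X$ is not locally path-connected. The construction applies the idea of the Warsaw circle to an example from \cite{BD}.

\begin{prop}
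There are a compact, metrizable, path-connected space $X$ with trivial fundamental group and a continuous map $g:X\to PU(2)$ that has no continuous lift to $U(2)$.
\end{prop}

\begin{proof}
Let $Y=PU(2)\cong\R P^3$, with a metric $d$ and skeleta $Y_k=\R P^k$. Consider the compact set
$$
Z=\Big\{(y,t_0,t_1,t_2)\in Y\times[-1,1]^3:\ t_k=\sin\frac1{d(y,Y_k)}\text{ if }y\notin Y_k\Big\}.
$$
For $0\le k\le3$, its part $Z_k$ over the open $k$-cell is homeomorphic to $\R^k\times[-1,1]^{3-k}$. No path in $Z$ leads from $y\in Y_k$ to $y\notin Y_k$, since $t_k$ would be discontinuous at the last time that $y\in Y_k$. So the four contractible sets $Z_k$ are the path components of $Z$.

Form $X$ by joining a new point $c$ to each $Z_k$ by an arc. Then $X$ is path-connected, and it is covered by the open sets $X\setminus Z$ and $X\setminus\{c\}$. The first is contractible. Each path component of the second is contractible and meets the first in one open arc. After subdivision, any loop at $c$ can therefore be deformed into $X\setminus Z$, so $\pi_1(X)$ is trivial. Extend the projection $Z\to Y$ along the arcs to a map $g:X\to Y$.

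Suppose that $u:X\to U(2)$ lifts $g$. Let $L_y\subset M_2(\C)$ be the complex line spanned by the unitaries in the class $y$. Extend $u|_Z$ to a map $Y\times[-1,1]^3\to M_2(\C)$ by Tietze's theorem, and project its value at $(y,t)$ orthogonally onto $L_y$. This gives a continuous map $w$ with $w(y,t)\in L_y$, whose zero set is compact and disjoint from $Z$. For $\delta>0$ define a continuous map $t^\delta:Y\to[-1,1]^3$ by
$$
t^\delta_k(y)=\sin\frac1{d(y,Y_k)+\delta}.
$$
As $\delta\to0$, the graphs of these maps accumulate only at points of $Z$. So for small $\delta$ the matrix $w(y,t^\delta(y))$ is nowhere zero. Dividing it by its operator norm gives a continuous section of $U(2)\to PU(2)$. Such a section would embed $\pi_1(PU(2))=\Z/2\Z$ in $\pi_1(U(2))=\Z$, which is impossible.
\end{proof}

\subsection{A toric noncommutative manifold}
\label{subsect:toric}

Let $A_\theta$ be an irrational rotation algebra, with unitary generators $U_1,U_2$ and the action $\sigma_t(U_j)=e^{it_j}U_j$ of $\bT^2$. Let $\bT^2$ act on $M=\bS^3\times\bS^3$ by the two Hopf actions. The Connes--Landi deformation \cite{CL} of $M$ is a real spectral triple with
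$$
A=\{a\in C(M,A_\theta):\ a(t\cdot m)=\sigma_t(a(m))\},
$$
and $A_J=C(M/\bT^2)$ by \cite[Proposition 43]{Sui}. Thus $X=\bS^2\times\bS^2$ is a simply connected manifold.

\begin{prop}
For this triple, $\Gamma(X,\U\B)\to\Gamma(X,\G\B)$ is not surjective.
\end{prop}

\begin{proof}
Let $z_1,z_2$ be the complex coordinates of the first sphere, and put $a_j=z_jU_1\in A$. Then $a_j/|z_j|$ is a continuous section of $\U\B$ over the open set $\{|z_j|>0\}\subset X$. These two sets cover $X$. On their intersection the two sections differ by a scalar function, since $a_1a_2^*=z_1\bar z_2\in C(X)$. So they define a section $g\in\Gamma(X,\G\B)$.

Evaluation at $m\in M$ factors through the fiber over the orbit of $m$. A lift $u\in\U(A)$ of $g$ would therefore have the form $u(m)=h(m)U_1$, with $h:M\to U(1)$ continuous and $h(t\cdot m)=e^{it_1}h(m)$. Then $h$ would have winding number one along a Hopf circle, although $M$ is simply connected.
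\end{proof}

By Theorem \ref{thm:main}, no covering subspace $E$ exists in this case. This contradicts \cite[Proposition 45]{Sui}, which asserts that one exists for all toric noncommutative manifolds with $\theta$ irrational. The argument given there uses the phase of the trace of a unitary, which is undefined for $U_1$.

\section{Outlook}

In both examples the obstruction is a circle bundle $p^{-1}(g(X))\to X$ that has no section. This resembles the obstruction of Phillips and Raeburn \cite{PR} to a locally inner automorphism being inner. It would be interesting to determine which circle bundles occur for a given toric noncommutative manifold, since they measure the difference between its gauge group and $\Gamma(X,\G\B)$.

\end{document}
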